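# MAHLER MEASURE AND NEWMAN MULTIPLES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A Newman polynomial has coefficients 0 and 1 and constant term 1. Hare and Mossinghoff asked whether there is a $\sigma>1$ such that every integer polynomial with no nonnegative real zero and Mahler measure less than $\sigma$ divides a Newman polynomial. We show that a positive answer would settle an open case of Lehmer's problem. The two problems are equivalent on a class of polynomials that includes the complex Salem numbers with no real power. We also find an asymptotically sharp criterion for a family of six-term polynomials to have Newman multiples. It yields counterexamples whose measures converge to $1.31569\ldots$, and a short proof that $\sigma<1.264$. The existence of $\sigma$ is not decided.

## 1. Introduction.

For a nonzero polynomial $f(z)=c\prod(z-\alpha_i)$, the *Mahler measure* is
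$$M(f)=|c|\prod\max(1,|\alpha_i|).$$
Equivalently, it is the geometric mean of $|f|$ on the unit circle. Averaging over a torus extends the definition to several variables. For an algebraic integer $\alpha$, we write $M(\alpha)$ for the measure of its minimal polynomial.

Lehmer [**Leh33**] asked whether measures of integer polynomials can approach $1$ from above. The least known value above $1$ is $1.17628\ldots$. The problem is open even for numbers with only one or two conjugates outside the unit circle.

Many small measures come from polynomials in two variables, through the following limit theorem. See [**Boy81**], and [**Law83**] for more variables.

**Theorem 1.1. (Boyd)** If $F\in\mathbf Z[x,y]$ is nonzero, then
$$\lim_{n\to\infty}M(F(z,z^n))=M(F).$$

Boyd and Mossinghoff [**BM05**] tabulated the known limits below $1.37$. Their table begins with $1.25543\ldots$, $1.28573\ldots$, $1.30909\ldots$ and $1.31569\ldots$.

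An integer polynomial of measure less than $2$ has a nonzero multiple with coefficients in $\{-1,0,1\}$ (see [**BV87**]). It is natural to ask for a multiple that is a *Newman polynomial*, one with coefficients in $\{0,1\}$ and constant term $1$. A nonnegative real zero prevents this.

We call $f\in\mathbf Z[z]$ *obstructed* if it has no nonnegative real zero and yet divides no Newman polynomial. We call $\sigma>1$ *admissible* if no obstructed polynomial has measure less than $\sigma$. Hare and Mossinghoff [**HM14**] asked whether an admissible $\sigma$ exists. Products of cyclotomic polynomials are never obstructed [**Dub03**], so a gap above $1$ in Lehmer's problem would give one.

Work on the question has been computational. Obstructed polynomials were found with measure $1.55601\ldots$ in [**HM14**], $1.43663\ldots$ by Drungilas, Jankauskas and Šiurys [**DJS18**], and $1.41940\ldots$ by Idris and Sac-Épée [**IS26**]. The last authors also examined a table of 8438 polynomials of measure less than $1.3$. They found Newman multiples for all but three of those having no positive zero, and left these three undecided.

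The thesis of Saunders [**Sau17**] treats the same question, but we have not been able to consult it. As we recall it, it contains an obstructed polynomial of measure $1.26309\ldots$, found by computer, and an infinite family with measures below the golden ratio. If this is right, then the numerical bound in Example 5.1 is due to Saunders and only its proof is new. We know of no earlier version of Theorem 2.2, Corollary 2.3 or Theorem 2.5.

Our arguments all rest on one principle: a power series with bounded nonnegative coefficients has little freedom to vanish near $z=1$.

## 2. Newman multiples and Mahler measure limits.

Let $\mathcal P$ be the set of power series $1+\sum_{j\ge1}a_jz^j$ with real coefficients $0\le a_j\le1$. It contains the Newman polynomials.

**Definition 2.1.** For integers $2\le p\le q$, put
$$f_{p,q}(z)=(1-z)(1-z^{p+q-1})+z^p+z^q .$$

For $z\ge0$ the first product is nonnegative, and $f_{p,q}(0)=1$. Hence $f_{p,q}$ has no nonnegative real zero.

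**Theorem 2.2.** (1) If $q\ge2p$, then $f_{p,q}$ divides a Newman polynomial.

(2) Let $1<\lambda<2$. If $p$ is sufficiently large and $p\le q\le\lambda p$, then $f_{p,q}$ has a zero in the open unit disk at which no member of $\mathcal P$ vanishes. In particular, $f_{p,q}$ is obstructed.

**Corollary 2.3.** The polynomial $f_{2n+2,3n}$ is obstructed for all large $n$, and
$$\lim_{n\to\infty}M(f_{2n+2,3n})=1.31569\ldots.$$
Infinitely many irreducible obstructed polynomials have measure less than $1.316$.

**Remarks 2.4.** 1. Regions free of zeros of $0,1$ series were studied by Odlyzko and Poonen [**OP93**], and for $\mathcal P$ by Solomyak [**Sol94**]. The device of comparing a series with an extremal one and taking imaginary parts comes from [**Sol94**] and [**BBBP98**].

2. The six-term polynomials belong to families studied in [**BM05**] for their small measures.

The next result shows why an admissible $\sigma$ will be hard to produce. A complex number $\beta$ *has a real power* if $\beta^m\in\mathbf R$ for some $m\ge1$.

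**Theorem 2.5.** Assume that $\sigma$ is admissible. Let $\alpha$ be an algebraic integer none of whose conjugates has a real power, and let $e^t$ be the largest modulus of a conjugate. If $t\le1$, then
$$\log M(\alpha)\ \ge\ \frac{\sqrt t\,\log\sigma}{27\log(1+2/t)} .$$

Here $t>0$ by Kronecker's theorem. For $k\ge2$, let $\mathcal C_k$ consist of the nonconstant monic integer polynomials such that no zero has a real power and each irreducible factor has at most $k$ zeros outside the unit circle.

**Corollary 2.6.** For each $k\ge2$ the following are equivalent.

(1) There is a $\sigma>1$ such that every $f\in\mathcal C_k$ with $M(f)<\sigma$ divides a Newman polynomial.

(2) The measures of the polynomials in $\mathcal C_k$ are bounded away from $1$.

Thus the existence of an admissible $\sigma$ implies (2) for every $k$.

**Remark 2.7.** As far as we know, (2) is open already for $k=2$. That case includes the complex Salem numbers with no real power. It would give a uniform lower bound for the lengths of closed geodesics in arithmetic hyperbolic 3-manifolds whose rotation angles are irrational multiples of $\pi$. This is part of the short geodesic conjecture (see [**MR03**, §12.3]).

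## 3. Proof of Theorem 2.2.

Part (1) follows from the identity
$$f_{p,q}(z)\sum_{j=0}^{p-1}z^j=1+\sum_{j=p+1}^{2p-1}z^j+\sum_{j=q}^{p+q-2}z^j+z^{2p+q-1}.$$
When $q\ge2p$, the exponents on the right are distinct.

For part (2) we need two lemmas.

**Lemma 3.1.** Let $z=re^{i\varphi}$ be a zero of $f_{p,q}$ with $0<r<1$ and $0<\varphi\le\pi/p$. Suppose that
$$\operatorname{Im}\frac{z^{q-p}}{1-z}\ >\ \frac{r^{\pi/\varphi}}{1-r}+r^{q-1}.\tag{3.1}$$
Then no member of $\mathcal P$ vanishes at $z$.

**Proof.** Let $P=1+\sum a_jz^j\in\mathcal P$. From $P(z)$ subtract
$$0=\frac{f_{p,q}(z)}{1-z}=1+\sum_{j\ge p}z^j+\frac{z^q}{1-z}-z^{p+q-1},$$
and divide by $z^p$. We obtain
$$z^{-p}P(z)=\sum_{j=1}^{p-1}a_jz^{j-p}-\sum_{k\ge0}(1-a_{p+k})z^k-\frac{z^{q-p}}{1-z}+z^{q-1}.$$

Take imaginary parts. Each term of the first sum contributes at most $0$, because $0<(p-j)\varphi<\pi$. So does each term of the second sum with $k\varphi\le\pi$, taken with its minus sign. The other terms of the second sum contribute at most
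$$\sum_{k>\pi/\varphi}r^k\le \frac{r^{\pi/\varphi}}{1-r}.$$
The last term contributes at most $r^{q-1}$. By (3.1), $\operatorname{Im}(z^{-p}P(z))<0$. ∎

Now fix $\lambda$, and assume $p\le q\le\lambda p$. Write $m=q-p$ and $L=\log p$, and consider the rectangle
$$R=\{\tau-i\chi:\ L/2\le\tau\le L,\ \ \pi/2\le\chi\le\pi\}.$$
For $u=\tau-i\chi\in R$ put
$$z=e^{-u/p},\qquad \psi=-\operatorname{Arg}(1-z).$$
All estimates below are uniform in $u$ and $q$, with constants depending only on $\lambda$.

We have $1-z=(u/p)(1+O(L/p))$, so $\psi=\arctan(\chi/\tau)+O(L/p)$. For large $p$ it follows that
$$\frac L{4p}\le1-|z|\le|1-z|\le\frac{2L}p,\qquad \frac1L\le\psi\le\frac7L .\tag{3.2}$$

**Lemma 3.2.** For large $p$ there is a $u\in R$ such that $f_{p,q}(e^{-u/p})=0$.

**Proof.** Using principal logarithms, define a continuous function on $R$ by
$$T(u)=-i\pi-\operatorname{Log}(1-z)-\operatorname{Log}(1-z^{p+q-1})+\operatorname{Log}(1+z^m).$$

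First, $|z^{p+q-1}|\le|z|^p\le p^{-1/2}$. Next, $z^m$ has modulus at most $1$ and argument in $[0,(\lambda-1)\pi]$. Hence $|1+z^m|$ lies between two positive constants, and $\beta=\operatorname{Arg}(1+z^m)$ lies in $[0,(\lambda-1)\pi/2]$. By (3.2),
$$\operatorname{Re}T(u)=L-\log L+O(1),\qquad -\operatorname{Im}T(u)=\pi-\psi-\beta+O(p^{-1/2}).$$

For large $p$ the first quantity lies in $[L/2,L]$. The second is at most $\pi$, since $\psi\ge1/L$. It is at least $\pi/2$, since $\lambda<2$ and $\psi\to0$. Thus $T$ maps $R$ into itself, and by Brouwer's theorem it has a fixed point $u$. There
$$z^p=e^{-T(u)}=-\frac{(1-z)(1-z^{p+q-1})}{1+z^m},$$
which says that $f_{p,q}(z)=0$. ∎

**Proof of Theorem 2.2(2).** Let $z=re^{i\varphi}$ be the zero given by Lemma 3.2. Then $0<\varphi=\chi/p\le\pi/p$. We check (3.1).

By (3.2), the angle $m\varphi+\psi$ lies between $1/L$ and $(\lambda-1)\pi+7/L$. For large $p$ its sine is therefore at least $1/(2L)$, and
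$$\operatorname{Im}\frac{z^m}{1-z}=\frac{r^m\sin(m\varphi+\psi)}{|1-z|}\ \ge\ \frac{p\,r^m}{4L^2}.$$
Since $\pi/\varphi\ge p$ and $r^{q-1}\le2r^p$, the right side of (3.1) is at most
$$r^p\Big(\frac{4p}L+2\Big)\le\frac{5p\,r^p}{L}.$$
The ratio of the right side to the left side is thus at most
$$20L\,r^{p-m}\le20L\,e^{-(2-\lambda)L/2},$$
which tends to $0$. Lemma 3.1 completes the proof. ∎

**Proof of Corollary 2.3.** Apply Theorem 2.2 with $\lambda=3/2$. We have $f_{2n+2,3n}(z)=F(z,z^n)$, where
$$F(x,y)=(1-x)(1-xy^5)+x^2y^2+y^3 .$$
Expansion shows that
$$F(-x,-y)=(1-y)\big[(1+y+y^2)(1+x^2y^2)+(1+y+y^2+y^3+y^4)\,x\big].$$
Up to the names of the variables, the bracket is the polynomial $P_{3,5}$ of [**BM05**]. Its measure is $1.31569\ldots$, and Theorem 1.1 gives the limit.

Let $z_n$ be the zero of $f_{2n+2,3n}$ found above. Its minimal polynomial is obstructed and has measure at most $M(f_{2n+2,3n})$. Since $|z_n|<1$ and $z_n\to1$, infinitely many of these minimal polynomials are distinct. ∎

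## 4. Proof of Theorem 2.5.

A suitable power of $\alpha$ lies close to $1$, and a power of its polynomial has a zero of high order there. The following lemma limits that order. Estimates of this kind are familiar for zeros on $[0,1]$ (see [**BEK99**]).

**Lemma 4.1.** Suppose that $P\in\mathcal P$ has a zero of order at least $N$ at $e^{-a+ib}$, where $0<a\le\tau$ and $|b|\le\tau$. Then
$$Na\le4\tau\log(1+2/a).$$

**Proof.** Put $G(s)=P(e^{-s})$. In the half-plane $\operatorname{Re}s>a/2$,
$$|G(s)|\le(1-e^{-a/2})^{-1}\le1+2/a .$$
The function
$$B(s)=\frac{s-a+ib}{s+ib}$$
maps this half-plane conformally onto the unit disk. It vanishes at $a-ib$, where $G$ has a zero of order at least $N$. By the Schwarz lemma, $|G|\le(1+2/a)|B|^N$ throughout the half-plane.

The coefficients of $P$ are nonnegative, so $G(\tau)\ge1$. Also
$$|B(\tau)|^2=1-\frac{a(2\tau-a)}{\tau^2+b^2}\le1-\frac a{2\tau}\le e^{-a/(2\tau)} .$$
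Hence $1\le(1+2/a)\,e^{-Na/(4\tau)}$. ∎

**Proof of Theorem 2.5.** Replacing $\alpha$ by a conjugate, we may write $\alpha^{-1}=e^{-t+i\theta}$. Put $\eta=\log M(\alpha)$, so that $\eta\ge t>0$.

Dirichlet's approximation theorem gives an integer $m$ with $1\le m\le t^{-1/2}$ and a real number $b\equiv m\theta\pmod{2\pi}$ with $|b|\le2\pi\sqrt t$. Let
$$g(z)=\prod_i(z-\alpha_i^m),$$
where $\alpha_i$ runs over the conjugates of $\alpha$. This is an integer polynomial with no real zero, and $M(g)=e^{m\eta}$.

Let $N\ge0$ be the largest integer such that $Nm\eta<\log\sigma$. Since $\sigma$ is admissible, $g^N$ divides a Newman polynomial $Q$. The reversed polynomial $z^{\deg Q}Q(1/z)$ is again a Newman polynomial. It has a zero of order at least $N$ at $\alpha^{-m}=e^{-mt+ib}$.

Apply Lemma 4.1 with $a=mt$ and $\tau=2\pi\sqrt t$. Since $t\le a\le\sqrt t$, we get
$$Nmt\le8\pi\sqrt t\,\log(1+2/t).$$
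The choice of $N$ gives $(N+1)m\eta\ge\log\sigma$. As $\log(1+2/t)>1$, it follows that
$$\frac t\eta\log\sigma\ \le\ Nmt+mt\ \le\ (8\pi+1)\sqrt t\,\log(1+2/t).$$
Since $8\pi+1<27$, this proves the theorem. ∎

**Proof of Corollary 2.6.** If (2) holds, then (1) holds vacuously for $\sigma$ close to $1$.

Assume (1), and let $\alpha$ be a zero of a polynomial in $\mathcal C_k$. The preceding proof uses admissibility only for the polynomial $g^N$. When $N\ge1$, this is a power of the minimal polynomial of $\alpha^m$, and so it lies in $\mathcal C_k$. Therefore the inequality of Theorem 2.5 holds for $\alpha$.

We have $t\le\log M(\alpha)\le kt$. Hence either $t>1$ or
$$27k\sqrt t\,\log(1+2/t)\ge\log\sigma .$$
The left side tends to $0$ with $t$. So $t$, and with it $\log M(\alpha)$, is at least a positive constant depending only on $k$ and $\sigma$. ∎

## 5. Obstructed polynomials with small Mahler measure.

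**Example 5.1.** Individual terms of the sequence in Corollary 2.3 can have measure well below the limit. Take $n=15$:
$$f=f_{32,45}=1-z+z^{32}+z^{45}-z^{76}+z^{77}.$$
We show that $f$ is obstructed and that $1.262<M(f)<1.264$. It follows that every admissible $\sigma$ is less than $1.264$.

We have $f(e^{i\theta})=-2e^{77i\theta/2}h(\theta)$, where
$$h(\theta)=2\sin(\theta/2)\sin38\theta-\cos(13\theta/2).$$

We first count zeros on the unit circle. At $\theta_j=(2j+1)\pi/76$,
$$h(\theta_j)=(-1)^j\,2\sin(\theta_j/2)-\cos(13\theta_j/2).$$
For $13\le j\le37$ this has sign $(-1)^j$, because $\pi/3<\theta_j<\pi$. The other values that we need are given below, rounded.

| $\theta$ | $0$ | $0.23$ | $0.28$ | $\theta_4$ | $\theta_6$ | $\theta_8$ | $\theta_9$ | $\theta_{10}$ | $\theta_{11}$ | $\theta_{12}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $h(\theta)$ | $-1$ | $0.069$ | $-0.015$ | $1.12$ | $1.47$ | $0.83$ | $-1.15$ | $0.039$ | $-1.91$ | $0.081$ |

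Thus $h$ has at least $3$ zeros in $(0,\theta_4)$ and at least $29$ in $(\theta_8,\theta_{37})$. Moreover,
$$h(\pi/5)=-2\sin(\pi/10)\cos(\pi/10)+\sin(\pi/5)=0 .$$
Since $h$ is positive at both ends of $(\theta_6,\theta_8)$, that interval contains at least $2$ zeros, counted with multiplicity. Together with the complex conjugates and $z=-1$, this gives $69$ zeros of $f$ on the unit circle.

To find the remaining $8$ zeros, put
$$w_1=0.0696+0.07875\,i,\qquad w_2=0.45582+0.03803\,i .$$
Direct evaluation gives $|h(w_k)|<10^{-3}$ and $|h'(w_k)|>30$ for $k=1,2$. Writing $h$ as a signed sum of three cosines, we see that $|h''|<4\cdot10^4$ for $|\operatorname{Im}\theta|\le0.08$. On the circle $|\theta-w_k|=10^{-4}$ we therefore have
$$|h(\theta)-h'(w_k)(\theta-w_k)|<1.2\cdot10^{-3}<|h'(w_k)(\theta-w_k)| .$$
By Rouché's theorem, $h$ has a zero $v_k$ within $10^{-4}$ of $w_k$. The numbers $e^{\pm iv_k}$ and their complex conjugates are the remaining zeros of $f$. Hence
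$$0.2331<\log M(f)=2\operatorname{Im}(v_1+v_2)<0.2340,$$
which gives the stated bounds.

Finally, let $z=e^{iv_1}$. Its argument is less than $\pi/32$. At $e^{iw_1}$ the two sides of (3.1) are about $3.55$ and $0.41$, and within the allowed error they remain above $3$ and below $1/2$. By Lemma 3.1, $f$ is obstructed. So is the minimal polynomial of $z$, and the bound on $\sigma$ persists if only irreducible polynomials are considered.

We make no claim about the three polynomials left undecided in [**IS26**]. The substitution $z\mapsto-z$ preserves Mahler measure but not the existence of Newman multiples, so a table of measures need not contain an example with the relevant sign.

**Example 5.2.** The two smallest limits in [**BM05**] also arise from the polynomials $f_{p,q}$, just on the other side of the threshold $q=2p$. With $x=z$, $y=z^p$ and $w=xy$,
$$f_{p,2p+3}=(1+w)\big[1-w+w^2-(1-w)(x-w/x)\big],$$
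$$f_{p,2p+2}=(1+y)\big[1+x^2y^2-x(1-y+y^2)\big].$$
Up to signs and monomial changes of variables, the brackets are the polynomials $P_{2,3}$ and $P_{1,3}$ of [**BM05**]. By Theorem 1.1 the measures converge to $1.25543\ldots$ and $1.28573\ldots$. By Theorem 2.2(1), every term of both sequences divides a Newman polynomial.

**Example 5.3.** The theorem on measures less than $2$, quoted in section 1, has no analogue for any finite set of nonnegative digits. Let
$$g_n(z)=(1-z)^2+z^n,$$
which has no nonnegative real zero. By Theorem 1.1 and Jensen's formula,
$$M(g_n)\to M(1+x+y)^2=1.908\ldots$$
(see [**Boy81**] for the value). We claim that, given $H$, for large $n$ no nonzero polynomial with coefficients in $\{0,1,\ldots,H\}$ is divisible by $g_n$.

Put $L=\log n$, $z=e^{-u/n}=re^{i\varphi}$ and $\psi=-\operatorname{Arg}(1-z)$. Let $u=\tau-i\chi$ range over the rectangle $L\le\tau\le2L$, $\pi/2\le\chi\le\pi$. As in section 3, for large $n$ we have $1/(2L)\le\psi\le4/L$, and both $1-r$ and $|1-z|$ have order $L/n$. The map
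$$u\mapsto-i\pi-2\operatorname{Log}(1-z)$$
therefore sends the rectangle into itself. At a fixed point, $g_n(z)=0$ and $n\varphi=\pi-2\psi$. In particular, $\sin(j\varphi+\psi)>0$ for $0\le j\le n$.

Let $P$ be a nonzero polynomial with coefficients in $\{0,\ldots,H\}$. After removing a power of $z$, we may assume that $P(0)\ge1$. Then
$$\operatorname{Im}\big(e^{i\psi}P(z)\big)\ \ge\ \sin\psi-\frac{Hr^n}{1-r}\ =\ \sin\psi-\frac{H|1-z|^2}{1-r}\ =\ \sin\psi-O(HL/n).$$
This is positive for large $n$, so $P(z)\ne0$.

**Question 5.4.** Is $f_{p,q}$ obstructed whenever $p$ is large and $p\le q<2p$?

The proof of Theorem 2.5 fails for Salem numbers, whose powers are positive real numbers. This leaves the following question.

**Question 5.5.** Does the existence of an admissible $\sigma$ imply that Salem numbers are bounded away from $1$?

## References.

[**BBBP98**] F. Beaucoup, P. Borwein, D. W. Boyd and C. Pinner, "Power series with restricted coefficients and a root on a given ray," *Math. Comp.* **67** (1998), 715–736.

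[**BEK99**] P. Borwein, T. Erdélyi and G. Kós, "Littlewood-type problems on $[0,1]$," *Proc. London Math. Soc.* **79** (1999), 22–46.

[**BM05**] D. W. Boyd and M. J. Mossinghoff, "Small limit points of Mahler's measure," *Experiment. Math.* **14** (2005), 403–414.

[**Boy81**] D. W. Boyd, "Speculations concerning the range of Mahler's measure," *Canad. Math. Bull.* **24** (1981), 453–469.

[**BV87**] E. Bombieri and J. D. Vaaler, "Polynomials with low height and prescribed vanishing," in *Analytic Number Theory and Diophantine Problems*, Progr. Math. 70, Birkhäuser, 1987, 53–73.

[**DJS18**] P. Drungilas, J. Jankauskas and J. Šiurys, "On Littlewood and Newman polynomial multiples of Borwein polynomials," *Math. Comp.* **87** (2018), 1523–1541.

[**Dub03**] A. Dubickas, "The divisors of Newman polynomials," *Fiz. Mat. Fak. Moksl. Semin. Darb.* **6** (2003), 25–28.

[**HM14**] K. G. Hare and M. J. Mossinghoff, "Negative Pisot and Salem numbers as roots of Newman polynomials," *Rocky Mountain J. Math.* **44** (2014), 113–138.

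[**IS26**] M. Idris and J.-M. Sac-Épée, "Algorithmic aspects of Newman polynomials and their divisors," arXiv:2601.11486.

[**Law83**] W. M. Lawton, "A problem of Boyd concerning geometric means of polynomials," *J. Number Theory* **16** (1983), 356–362.

[**Leh33**] D. H. Lehmer, "Factorization of certain cyclotomic functions," *Ann. of Math.* **34** (1933), 461–479.

[**MR03**] C. Maclachlan and A. W. Reid, *The Arithmetic of Hyperbolic 3-Manifolds*, Springer, 2003.

[**OP93**] A. M. Odlyzko and B. Poonen, "Zeros of polynomials with $0,1$ coefficients," *Enseign. Math.* **39** (1993), 317–348.

[**Sau17**] S. Saunders, *Polynomials of Small Mahler Measure with no Newman Multiples*, Master's thesis, University of South Carolina, 2017.

[**Sol94**] B. Solomyak, "Conjugates of beta-numbers and the zero-free domain for a class of analytic functions," *Proc. London Math. Soc.* **68** (1994), 477–498.
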